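\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{fct}{Fact}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gc}{\mathcal G}
\newcommand{\hc}{\mathcal H}
\newcommand{\ac}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Self-weakly disjoint systems are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a measure-preserving system which is weakly disjoint from itself, in the sense of Lesigne, Rittaud and de la Rue, is weakly disjoint from every system. The earlier result in this direction assumed self-weak disjointness of all orders and applied only to ergodic systems. We also characterize weak disjointness in terms of joinings. A mixing rank-one system, or a generic one, turns out to be weakly disjoint only from the systems it is disjoint from. In particular, minimal self-joinings do not imply self-weak disjointness.
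\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Let $T$ and $S$ be measure-preserving transformations of two probability spaces. The averages of $f(T^nx)g(S^ny)$ converge for almost every pair $(x,y)$, and two classical theorems say more about the exceptional pairs. By Bourgain's return times theorem \cite{Bo89}, almost every $x$ works for all $S$ and $g$, outside a null set of points $y$ which depends on $x$. By the Wiener--Wintner theorem, this null set need not depend on $x$ when $T$ is a rotation.

Lesigne, Rittaud and de la Rue \cite{LRR03} called $T$ and $S$ \emph{weakly disjoint} if the averages always converge on a product of two sets of full measure, see also \cite{dlR06}. They called $T$ \emph{universal} if it is weakly disjoint from every system. Disjoint systems are weakly disjoint, but the converse fails: systems with discrete spectrum and Chacon's system are universal. They also proved that an ergodic system which is self-weakly disjoint \emph{of all orders} is weakly disjoint from every \emph{ergodic} system. This hypothesis asks for convergence of the averages of products along $k$ orbits, for every $k$. Different orders can behave differently. For instance, Lesigne, Quas and Wierdl \cite{LQW03} found non-generic points in the fourth Cartesian power of the Morse system, and proved that the lower powers have none.

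There are negative results as well. Two systems of positive entropy are never weakly disjoint, and some zero-entropy systems, even of rank one, are not weakly disjoint from themselves \cite{LRR03}. When $T$ and $S$ act on the same space, weak disjointness gives almost sure convergence of the averages of $f(T^nx)g(S^nx)$ with no commutation assumption. In answer to a question of Frantzikinakis and Host \cite{FH23}, zero-entropy examples in which these averages diverge in the mean were constructed by Austin \cite{Au25}, by Huang, Shao and Ye \cite{HSY24} and by Ryzhikov \cite{Ry24}. They include Gaussian systems and Poisson suspensions.

These results leave open the problem of characterizing the universal systems. Weak disjointness from itself is clearly necessary, and to our knowledge it has been unknown since \cite{LRR03} whether it is sufficient. We prove that it is, without ergodicity of either system, and even for each function $f$ separately. This leads to a canonical subspace of $L^2$, such that two systems are weakly disjoint exactly when their joinings see nothing but these subspaces. For all mixing rank-one systems the subspace consists of the constants. Thus the universality of Chacon's system does not follow from its minimal self-joinings. We also decide whether it is enough to test universality against ergodic systems. It is enough for ergodic $T$, but not in general.

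The definitions and the three main theorems are in Section \ref{sec:preliminaries}. Section \ref{sec:transport} shows that joinings carry convergence from one system to another, and Section \ref{sec:orbits} builds joinings out of correlated orbits. The two steps are combined in Section \ref{sec:universality}, where Proposition \ref{all-functions} yields Theorem \ref{main-theorem}. Section \ref{sec:forgetful} contains the divergence results. A technical lemma on couplings is left to the appendix.

\section*{Acknowledgments}
Several tools are borrowed. Rudolph \cite{Ru94} brought joinings into the study of return times. Averaging over conditionally independent copies is the device behind the fundamental lemma of non-disjointness \cite{GTW00,LPT00}, and it was applied to weak disjointness in \cite{LRR03}. There it is used to produce a factor, which brings in products of all orders. We use only linear combinations of the copies. The averaging over spacers in Lemma \ref{rank-one} is a standard rank-one argument based on the Blum--Hanson estimate, cf.\ \cite{BH60,Ka84}.

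\section{Preliminaries and the main theorems}\label{sec:preliminaries}
A \emph{system} $(X,\mu,T)$, or briefly $T$, is a Borel automorphism of a standard Borel space $X$ preserving a probability measure $\mu$. Ergodicity is not assumed. Functions are Borel and, unless stated otherwise, real-valued. The norm and the scalar product of $L^2$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

Let $(Y,\nu,S)$ be another system. For $f\in L^2(\mu)$ and $g\in L^2(\nu)$ we put
$$A_N(f,g)(x,y)=\frac1N\sum_{n=0}^{N-1}f(T^nx)g(S^ny),\qquad x\in X,\ y\in Y.$$
The pair $(f,g)$ is \emph{good} if there are Borel sets $A\subseteq X$ and $B\subseteq Y$ of full measure such that $A_N(f,g)$ has a finite limit at every point of $A\times B$. This is not affected by changing $f$ or $g$ on a null set. The systems are \emph{weakly disjoint} if all pairs $(f,g)$ are good. A system is \emph{self-weakly disjoint} if it is weakly disjoint from itself, and \emph{universal} if it is weakly disjoint from every system. We denote
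$$U(T)=\{f\in L^2(\mu):\;\text{the pair $(f,f)$ is good}\}.$$

\begin{thm}\label{main-theorem}
For every $f\in U(T)$ there is a set $A\subseteq X$ of full measure with the following property. For every system $(Y,\nu,S)$ and every $g\in L^2(\nu)$ there is a set $B\subseteq Y$ of full measure such that $A_N(f,g)$ converges everywhere on $A\times B$.

In particular, a system is universal if and only if it is self-weakly disjoint.
\end{thm}

A \emph{coupling} of $\mu$ and $\nu$ is a probability measure on $X\times Y$ with these marginals. A \emph{joining} is a $T\times S$-invariant coupling, and the systems are \emph{disjoint} if $\mu\otimes\nu$ is their only joining. A joining $\lambda$ defines a contraction $\Phi_\lambda:L^2(\mu)\to L^2(\nu)$ by
$$\langle\Phi_\lambda f,g\rangle=\int f\otimes g\,d\lambda.$$

\begin{thm}\label{joining-criterion}
The set $U(T)$ is a closed linear subspace of $L^2(\mu)$ containing the invariant functions. Two systems $T$ and $S$ are weakly disjoint if and only if $\Phi_\lambda$ vanishes on $U(T)^\perp$ for each of their joinings $\lambda$.
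\end{thm}

Let $\Aut$ be the group of automorphisms of $[0,1]$ with Lebesgue measure, equipped with the weak topology. A property is \emph{generic} if it holds on a dense $G_\delta$ subset of $\Aut$.

\begin{thm}\label{only-constants}
Let $T$ be a mixing rank-one system, a $K$-system, an ergodic Gaussian system, an ergodic Poisson suspension, or a generic automorphism. Then $U(T)$ consists of the constants. Consequently, $T$ is weakly disjoint from a system $S$ if and only if it is disjoint from $S$.
\end{thm}

We will need two known facts about Borel subsets of a product of standard Borel spaces. The first follows from the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke95}. The second follows from Kellerer's duality theorem \cite{Kel84}, see \cite[Proposition 2.1]{BGMS09}.

\begin{fct}\label{selection}
Let $D\subseteq X\times Y$ be Borel and let $\nu$ be a probability measure on $Y$. The projection of $D$ to $Y$ is $\nu$-measurable. After removing a null set from this projection, one can choose a Borel map $y\mapsto x(y)$ on it such that $(x(y),y)\in D$.
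\end{fct}

\begin{fct}\label{kellerer}
If a Borel set $D\subseteq X\times Y$ is null for every coupling of $\mu$ and $\nu$, then $D$ is disjoint from a product of two sets of full measure.
\end{fct}

By Fact \ref{kellerer}, the pair $(f,g)$ is good if and only if $A_N(f,g)$ converges almost surely for every coupling. So Theorem \ref{main-theorem} has a probabilistic reading. If the empirical correlation of a square integrable stationary sequence with a copy of itself converges almost surely under arbitrary dependence, then so does its empirical correlation with every other such sequence.

Whenever a topology is needed, we assume that $X$ and $Y$ are compact metric spaces and that $T$ and $S$ are homeomorphisms. This is no restriction, since a Borel injection $\iota:X\to[0,1]$ gives an embedding $x\mapsto(\iota(T^nx))_{n\in\ZZ}$ into the shift on $[0,1]^\ZZ$.

\section{Transport of convergence along joinings}\label{sec:transport}
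For a square integrable function $f$ on any system $(X,\mu,T)$ we denote
$$Mf(x)=\limsup_{N\to\infty}\Big(\frac1N\sum_{n=0}^{N-1}f(T^nx)^2\Big)^{1/2}.$$
Birkhoff's theorem gives
\begin{equation}\label{eq:birkhoff}
\int(Mf)^2\,d\mu=\|f\|^2.
\end{equation}
In particular, $M(f-f_k)\to0$ almost everywhere whenever $\sum_k\|f-f_k\|^2<\infty$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\limsup_{N\to\infty}|A_N(f,g)(x,y)|\leq Mf(x)\,Mg(y),
\end{equation}
provided both factors are finite.

In this section we fix a function $f\in L^2(\mu)$ and a set $A\subseteq X$ on which $Mf$ is finite. For a system $(Y,\nu,S)$, let $V_S=V_S(f,A)$ be the set of all $g\in L^2(\nu)$ for which $A_N(f,g)$ converges on $A\times B$ for some Borel set $B$ of full measure.

\begin{lem}\label{closed}
The set $V_S$ is a closed linear subspace of $L^2(\nu)$.
\end{lem}
\begin{proof}
Linearity is clear. Let $g$ be in the closure and choose $g_k\in V_S$ with $\sum_k\|g-g_k\|^2<\infty$. There is a set $B$ of full measure on which $M(g-g_k)\to0$, and such that $A_N(f,g_k)$ converges on $A\times B$ for all $k$. For $(x,y)\in A\times B$ and large $k$, inequality \eqref{eq:cs} gives
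$$\limsup_{N,N'\to\infty}|A_N(f,g)(x,y)-A_{N'}(f,g)(x,y)|\leq2Mf(x)\,M(g-g_k)(y).$$
The right hand side tends to zero as $k\to\infty$.
\end{proof}

\begin{lem}\label{transport}
Let $\lambda$ be a joining of systems $(Z,\rho,R)$ and $(Y,\nu,S)$. Then $\Phi_\lambda V_R\subseteq V_S$.
\end{lem}
\begin{proof}
Let $h\in V_R$, and let $C\subseteq Z$ be a Borel set of full measure such that $A_N(f,h)$ converges on $A\times C$. We disintegrate $\lambda=\int\lambda_y\otimes\delta_y\,d\nu(y)$ and put $g=\Phi_\lambda h$. For almost every $y$,
$$g(y)=\int h\,d\lambda_y,\qquad \lambda_y(C)=1,\qquad R_*\lambda_y=\lambda_{Sy}.$$
By the last equality, for every $m\geq1$ the measure $\int\lambda_y^{\otimes m}\otimes\delta_y\,d\nu(y)$ on $Z^m\times Y$ is invariant under $R\times\dots\times R\times S$. On this system we consider the function
$$F_m(z,y)=g(y)-\frac1m\sum_{i=1}^mh(z_i),\qquad z=(z_1,\dots,z_m).$$
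Given $y$, the variables $h(z_i)$ are independent with mean $g(y)$. Hence $\|F_m\|^2\leq\|h\|^2/m$. Put
$$u_m(y)=\int(MF_m(z,y))^2\,d\lambda_y^{\otimes m}(z).$$
By \eqref{eq:birkhoff}, $\int u_m\,d\nu\leq\|h\|^2/m$. Therefore the set
$$B=\{y\in Y:\;\lambda_y(C)=1\text{ and }u_{2^k}(y)\to0\text{ as }k\to\infty\}$$
has full measure.

Fix $y\in B$ and $\eps>0$, and take $m$ with $u_m(y)<\eps^2$. Since $\lambda_y^{\otimes m}(C^m)=1$, there is $z\in C^m$ with $MF_m(z,y)<\eps$. For every $x\in A$,
$$A_N(f,g)(x,y)=\frac1m\sum_{i=1}^mA_N(f,h)(x,z_i)+A_N(f,F_m)(x,(z,y)).$$
The first term on the right converges. By \eqref{eq:cs}, the absolute value of the second has upper limit at most $\eps Mf(x)$. As $\eps$ is arbitrary, the left hand side is a Cauchy sequence.
\end{proof}

\section{Joinings generated by pairs of orbits}\label{sec:orbits}
Given $f\in L^2(\mu)$, we fix continuous functions $f_k$ with $\sum_k\|f-f_k\|^2<\infty$. Let $X_f$ be the set of points $x$ such that the measures $\frac1N\sum_{n<N}\delta_{T^nx}$ converge weakly to a measure $\mu_x$, and
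\begin{equation}\label{eq:regular}
\lim_{k\to\infty}M(f-f_k)(x)=0,\qquad\lim_{k\to\infty}\int(f-f_k)^2\,d\mu_x=0.
\end{equation}
The set $X_f$ and the map $x\mapsto\mu_x$ are Borel, and each $\mu_x$ is invariant. By the ergodic theorem, $\mu_x$ exists almost everywhere and is the conditional measure of $\mu$ given the invariant sets. Thus $\int\mu_x\,d\mu(x)=\mu$, and together with \eqref{eq:birkhoff} this gives $\mu(X_f)=1$.

It follows from \eqref{eq:regular} that for every $x\in X_f$ the number $Mf(x)$ is finite, $f\in L^2(\mu_x)$, and
\begin{equation}\label{eq:mean}
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}f(T^nx)=\int f\,d\mu_x.
\end{equation}
For $g\in L^2(\nu)$ we define $g_k$, $Y_g$ and $\nu_y$ in the same way. In the next lemma the marginals of $\pi$ need not be $\mu$ and $\nu$.

\begin{lem}\label{joining-from-orbits}
Let $\pi$ be a probability measure on $X_f\times Y_g$ and put
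$$\mu'=\int\mu_x\,d\pi(x,y),\qquad\nu'=\int\nu_y\,d\pi(x,y).$$
Assume that
\begin{itemize}
\item $f\in L^2(\mu')$ and $g\in L^2(\nu')$,
\item $\int f\,d\mu_x\cdot\int g\,d\nu_y=0$ for $\pi$-almost every $(x,y)$,
\item $L=\limsup_NA_N(f,g)$ is positive on a set of positive $\pi$-measure.
\end{itemize}
Then $(X,\mu',T)$ and $(Y,\nu',S)$ have a joining $\lambda$ with $\int f\otimes g\,d\lambda>0$.
\end{lem}
\begin{proof}
Fix $(x,y)\in X_f\times Y_g$. By \eqref{eq:cs}, $L(x,y)$ is finite. Choose a sequence of integers $N$ along which $A_N(f,g)(x,y)$ tends to $L(x,y)$ and $\frac1N\sum_{n<N}\delta_{(T^nx,S^ny)}$ tends weakly to a measure $\kappa$. This measure is a joining of $\mu_x$ and $\nu_y$. Along the chosen sequence, $A_N(f_k,g_k)(x,y)$ tends to $\int f_k\otimes g_k\,d\kappa$. So for large $k$,
$$\Big|L(x,y)-\int f_k\otimes g_k\,d\kappa\Big|\leq M(f-f_k)(x)\,Mg(y)+Mf_k(x)\,M(g-g_k)(y).$$
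By \eqref{eq:regular}, the right hand side tends to zero and $f_k\otimes g_k\to f\otimes g$ in $L^1(\kappa)$. Hence $\int f\otimes g\,d\kappa=L(x,y)$.

If $L(x,y)\leq0$, we replace $\kappa$ by $\mu_x\otimes\nu_y$. By the second assumption, for $\pi$-almost every $(x,y)$ we now have a joining $\kappa$ of $\mu_x$ and $\nu_y$ such that
$$\int f\otimes g\,d\kappa=\max(L(x,y),0).$$
These conditions define a Borel set of triples $(x,y,\kappa)$, so Fact \ref{selection} provides a measurable choice $\kappa_{x,y}$. The measure $\lambda=\int\kappa_{x,y}\,d\pi(x,y)$ is a joining of $\mu'$ and $\nu'$. By the first assumption $f\otimes g\in L^1(\lambda)$, and by the third
$$\int f\otimes g\,d\lambda=\int\max(L,0)\,d\pi>0.$$
\end{proof}

\section{Universality and the joining criterion}\label{sec:universality}
Let $f\in U(T)$. We choose a Borel set $A_0$ of full measure such that $A_N(f,f)$ converges on $A_0\times A_0$, and put
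$$A=\{x\in A_0\cap X_f:\;\mu_x(A_0)=1\}.$$
This is a Borel set of full measure on which $Mf$ is finite.

\begin{pro}\label{all-functions}
For every system $(Y,\nu,S)$ we have $V_S(f,A)=L^2(\nu)$.
\end{pro}
\begin{proof}
By Lemma \ref{closed}, it suffices to show that every $g$ orthogonal to $V_S$ is zero. By \eqref{eq:mean}, $V_S$ contains the $S$-invariant functions. Hence $\int g\,d\nu_y=0$ for almost every $y$.

We claim that the projection to $Y$ of the Borel set
$$D=\{(x,y)\in A\times Y_g:\;\limsup_{N\to\infty}A_N(f,g)(x,y)>0\}$$
is null. Suppose it is not. Then for some integer $K$, the part of $D$ where $\int f^2d\mu_x\leq K$ also has a projection of positive measure. By Fact \ref{selection}, there are a Borel set $E\subseteq Y$ with $\nu(E)>0$ and a Borel map $y\mapsto x(y)$ such that
$$(x(y),y)\in D,\qquad\int f^2\,d\mu_{x(y)}\leq K,\qquad y\in E.$$
Put
$$\pi=\int_E\delta_{(x(y),y)}\,d\nu(y)+\mu\otimes(\nu|_{Y\setminus E}).$$
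In the notation of Lemma \ref{joining-from-orbits},
$$\nu'=\nu,\qquad\mu'=\int_E\mu_{x(y)}\,d\nu(y)+\nu(Y\setminus E)\,\mu.$$
Thus $\int f^2d\mu'\leq K+\int f^2d\mu$, and the lemma gives a joining $\lambda$ of $T'=(X,\mu',T)$ and $S$ with $\langle\Phi_\lambda f,g\rangle>0$.

By the definition of $A$ we have $\mu'(A_0)=1$. Since $A_N(f,f)$ converges on $A\times A_0$, the function $f$, regarded as an element of $L^2(\mu')$, belongs to $V_{T'}$. Lemma \ref{transport} gives $\Phi_\lambda f\in V_S$. This contradicts $g\perp V_S$ and proves the claim.

The same argument applies to $-g$. Hence $A_N(f,g)\to0$ on $A\times B$ for some set $B$ of full measure. So $g$ belongs to $V_S$, and being orthogonal to $V_S$, it is zero.
\end{proof}

This proves Theorem \ref{main-theorem}.

\begin{proof}[Proof of Theorem \ref{joining-criterion}]
By Theorem \ref{main-theorem}, $U(T)$ is the set of functions which form a good pair with every square integrable function on every system. Hence it is a linear subspace. It clearly contains the invariant functions. Let $f_k\in U(T)$ converge to $f$. All pairs $(f,f_k)$ are good, so there is one set $A$ of full measure such that $f_k\in V_T(f,A)$ for all $k$. By Lemma \ref{closed}, $f\in V_T(f,A)$, and so $f\in U(T)$.

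Let $\lambda$ be a joining of $T$ and $S$. We first show that
\begin{equation}\label{eq:image}
(f,\Phi_\lambda f)\text{ is good}\qquad\Longrightarrow\qquad\Phi_\lambda f\in U(S).
\end{equation}
Put $g=\Phi_\lambda f$ and exchange the roles of the two systems. The assumption says that $f\in V_T(g,B)$ for some $B\subseteq Y$ of full measure. By Lemma \ref{transport}, $g\in V_S(g,B)$, which proves \eqref{eq:image}.

In particular, $\Phi_\lambda U(T)\subseteq U(S)$. The adjoint of $\Phi_\lambda$ is the operator of the same joining with the coordinates exchanged, so it maps $U(S)$ into $U(T)$. Therefore $\Phi_\lambda(U(T)^\perp)\subseteq U(S)^\perp$. If $T$ and $S$ are weakly disjoint, then by \eqref{eq:image} the whole range of $\Phi_\lambda$ lies in $U(S)$. Thus $\Phi_\lambda$ vanishes on $U(T)^\perp$.

Conversely, assume that every $\Phi_\lambda$ vanishes on $U(T)^\perp$. By Theorem \ref{main-theorem} and linearity, it suffices to prove that $(f,g)$ is good for $f\in U(T)^\perp$ and $g\in L^2(\nu)$. Such an $f$ is orthogonal to the invariant functions, so $\int f\,d\mu_x=0$ for almost every $x$. Let $\pi$ be any coupling of $\mu$ and $\nu$. It is carried by $X_f\times Y_g$, and in Lemma \ref{joining-from-orbits} we have $\mu'=\mu$ and $\nu'=\nu$. Since $\int f\otimes g\,d\lambda=0$ for all joinings, the lemma applied to $g$ and $-g$ shows that $A_N(f,g)\to0$ almost surely with respect to $\pi$. By Fact \ref{kellerer}, the pair is good.
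\end{proof}

\begin{cor}\label{ergodic-tests}
An ergodic system which is weakly disjoint from all ergodic systems is universal.
\end{cor}
\begin{proof}
Such a system is self-weakly disjoint.
\end{proof}

\begin{cor}
Let $T$ be a homeomorphism of a compact metric space $X$ such that every point of $X\times X$ is generic for some $T\times T$-invariant measure. Then $(X,\mu,T)$ is universal for every invariant measure $\mu$.
\end{cor}
\begin{proof}
The closed subspace $U(T)$ contains all continuous functions.
\end{proof}

By \cite{LQW03}, the last corollary applies to the Morse system, in spite of the non-generic points in its fourth power.

\section{Systems which forget their initial position}\label{sec:forgetful}
We call a system $(X,\mu,T)$ \emph{forgetful} if there are $\sigma$-fields $\gc_k$, sets $G_k\in\gc_k$ with $\mu(G_k)\geq1/3$, and integers $h_k\to\infty$, such that for every $f\in L^2(\mu)$,
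\begin{gather}
\lim_{k\to\infty}\Big\|E_kf-\int f\,d\mu\Big\|=0,\label{eq:forget}\\
\lim_{k\to\infty}\frac1{h_k}\sum_{n=2h_k}^{3h_k-1}\big\|1_{G_k}\big(f\circ T^n-E_k(f\circ T^n)\big)\big\|^2=0.\label{eq:remember}
\end{gather}
Here $E_k$ is the conditional expectation given $\gc_k$. Thus $\gc_k$ says almost nothing about the position at time zero, while on $G_k$ it almost determines the orbit between the times $2h_k$ and $3h_k$. It suffices to check both conditions on a set of functions with dense linear span. They extend to complex functions, and \eqref{eq:forget} implies its analogue in $L^1$.

\subsection{Divergence}
\begin{lem}\label{weakly-mixing}
A forgetful system is weakly mixing.
\end{lem}
\begin{proof}
Let $f\circ T=\alpha f$, where $|\alpha|=1$ and $\int f\,d\mu=0$. By \eqref{eq:forget}, $\|E_k(f\circ T^n)\|=\|E_kf\|\to0$. Then \eqref{eq:remember} gives $\int_{G_k}|f|^2d\mu\to0$. On the other hand,
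$$\liminf_{k\to\infty}\int_{G_k}|f|^2\,d\mu=\liminf_{k\to\infty}\int_{G_k}E_k|f|^2\,d\mu\geq\frac13\|f\|^2.$$
Hence $f=0$.
\end{proof}

Let $\cc$ be the compact metrizable space of couplings of $\mu$ with itself, with the weak topology. A coupling is a \emph{step coupling} if it has a density with respect to $\mu\otimes\mu$ which is constant on the sets $P_i\times P_j$, for some finite partition $(P_i)$ of $X$. Let $\pi_k\in\cc$ be the conditionally independent coupling over $\gc_k$, given by
$$\int a\otimes b\,d\pi_k=\langle E_ka,E_kb\rangle.$$

\begin{lem}\label{couplings}
Step couplings are dense in $\cc$. Assume \eqref{eq:forget}, and let $\pi$ be a step coupling with density at most $K$. Then there are couplings $\sigma_k\to\pi$ of the form $\sigma_k=\sigma_k'+\sigma_k''$, where
$$0\leq\sigma_k'\leq K\pi_k,\qquad\sigma_k''\geq0,\qquad\sigma_k''(X\times X)\to0.$$
\end{lem}
\noindent We prove this lemma in the appendix.

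\begin{pro}\label{meagre}
Let $T$ be forgetful, $\int f\,d\mu=0$ and $\|f\|=1$. The couplings $\pi$ for which $A_N(f,f)$ converges in $L^1(\pi)$ form a meagre subset of $\cc$.
\end{pro}
\begin{proof}
We write $A_N=A_N(f,f)$. For every coupling $\pi$ and every continuous function $f'$,
$$\int|A_N-A_N(f',f')|\,d\pi\leq\|f-f'\|\,(\|f\|+\|f'\|).$$
Hence $\int|A_N|\,d\pi$ and $\int|A_N-A_{N'}|\,d\pi$ are continuous functions of $\pi\in\cc$. Put $\eps=1/100$. The couplings in question are covered by the closed sets
$$\cc_m=\Big\{\pi\in\cc:\;\int|A_N-A_{N'}|\,d\pi\leq\eps\text{ for all }N,N'\geq m\Big\},\qquad m\geq1.$$
Suppose that some $\cc_m$ has non-empty interior, and choose a step coupling $\pi$ in this interior. By Lemma \ref{weakly-mixing}, $A_N\to0$ in $L^2(\mu\otimes\mu)$. So $\int|A_{N'}|\,d\pi<\eps$ for some $N'\geq m$. Therefore $\pi$ has a neighbourhood $O$ such that
$$\int|A_N|\,d\sigma\leq2\eps,\qquad\sigma\in O,\ N\geq m.$$
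Let $\sigma_k\to\pi$ be the couplings from Lemma \ref{couplings}, and put
$$W_k(x,y)=(3A_{3h_k}-2A_{2h_k})(x,y)=\frac1{h_k}\sum_{n=2h_k}^{3h_k-1}f(T^nx)f(T^ny).$$
For all large $k$ we obtain
\begin{equation}\label{eq:small}
\int|W_k|\,d\sigma_k\leq10\eps=\frac1{10}.
\end{equation}

We now show that under $\sigma_k$ the two orbits nearly agree on this time interval when $x\in G_k$. Denote
$$D_k(x,y)=1_{G_k}(x)\,\frac1{h_k}\sum_{n=2h_k}^{3h_k-1}\big(f(T^nx)-f(T^ny)\big)^2.$$
Since $G_k\in\gc_k$, the integral $\int D_k\,d\pi_k$ is twice the expression in \eqref{eq:remember}. Hence $\int D_k\,d\sigma_k'\to0$. Both marginals of $\sigma_k''$ are at most $\mu$, so for every $t>0$,
$$\int D_k\,d\sigma_k''\leq4t\,\sigma_k''(X\times X)+4\int_{\{f^2>t\}}f^2\,d\mu.$$
It follows that $\int D_k\,d\sigma_k\to0$. By the Cauchy--Schwarz inequality,
$$\bigg|\int_{G_k\times X}W_k\,d\sigma_k-\int_{G_k}\frac1{h_k}\sum_{n=2h_k}^{3h_k-1}f^2\circ T^n\,d\mu\bigg|\leq\Big(\int D_k\,d\sigma_k\Big)^{1/2}\to0.$$
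The averages of $f^2$ tend to $1$ in $L^1(\mu)$, by ergodicity. So $\liminf_k\int|W_k|\,d\sigma_k\geq1/3$, which contradicts \eqref{eq:small}.
\end{proof}

\begin{cor}\label{forgetful-constants}
If $T$ is forgetful, then $U(T)$ consists of the constants.
\end{cor}
\begin{proof}
Otherwise the subspace $U(T)$ contains a function $f$ with $\int f\,d\mu=0$ and $\|f\|=1$. For every coupling $\pi$, the sequence $A_N(f,f)$ converges $\pi$-almost surely. It is uniformly integrable, because
$$|A_N(f,f)(x,y)|\leq\frac1{2N}\sum_{n=0}^{N-1}\big(f(T^nx)^2+f(T^ny)^2\big).$$
So it converges in $L^1(\pi)$ for all $\pi\in\cc$. By Baire's theorem, this contradicts Proposition \ref{meagre}.
\end{proof}

\subsection{Rank-one systems}
A system with a non-atomic measure has \emph{rank one} if there are towers of disjoint levels $B_k,TB_k,\dots,T^{H_k-1}B_k$ with the following property. The complements $R_k$ of the towers satisfy $\mu(R_k)\to0$, and the partitions $\xi_k$ into the levels and $R_k$ satisfy $E(f\,|\,\xi_k)\to f$ for every $f\in L^2(\mu)$. The heights $H_k$ then tend to infinity.

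\begin{lem}\label{rank-one}
Every mixing rank-one system is forgetful.
\end{lem}
\begin{proof}
Moving the top level into $R_k$ if necessary, we assume that $H_k=2h_k$ is even. We omit the index $k$, and all limits are taken as $k\to\infty$. Let $\gc$ be generated by $T^{-H}\xi$, and put
$$G=T^{-H}\big(B\cup TB\cup\dots\cup T^{h-1}B\big).$$
Then $G\in\gc$ and $\mu(G)\to1/2$. It suffices to consider $f$ with $|f|\leq1$ and $\int f\,d\mu=0$. Let $f'=1_{X\setminus R}\,E(f\,|\,\xi)$, so that $\|f-f'\|\to0$. For $2h\leq n<3h$ the function $1_G\cdot f'\circ T^n$ is $\gc$-measurable. Hence every norm in \eqref{eq:remember} is at most $\|f-f'\|$, and \eqref{eq:remember} holds.

Since $f$ is bounded and $E(f\,|\,\gc)=E(f\circ T^{-H}\,|\,\xi)\circ T^H$, condition \eqref{eq:forget} will follow once we prove that
\begin{equation}\label{eq:past}
E(f'\circ T^{-H}\,|\,\xi)\to0\qquad\text{in }L^1(\mu).
\end{equation}
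For $x\in B$, write the first return time to $B$ under $T^{-1}$ as $H+s(x)$, where $s(x)\geq0$. Let $a_s$ be the proportion of $B$ on which $s(x)=s$. Kac's lemma gives
\begin{equation}\label{eq:kac}
\mu(B)\sum_{s\geq0}sa_s=1-H\mu(B)=\mu(R).
\end{equation}
Let $\varphi(l)$ be the value of $f'$ on $T^lB$ for $0\leq l<H$, and put $\varphi(l)=0$ for $l\geq H$. Take $x\in B$ and $0\leq l<H$. The point $T^{l-H}x$ comes $l+s(x)$ steps after the previous visit to $B$, and before the visit at $x$. It lies in the level $l+s(x)$ if $l+s(x)<H$, and in $R$ otherwise. Thus
$$E(f'\circ T^{-H}\,|\,\xi)=\sum_{s\geq0}a_s\varphi(l+s)\qquad\text{on }T^lB.$$
On $T^lB$ we have $\varphi(l+s)=f'\circ T^s$ whenever $l+s<H$. For a given $s$ this excludes at most $s$ levels, on which the difference is at most $1$. Using \eqref{eq:kac} on the tower and the trivial bound on $R$, we get
\begin{equation}\label{eq:spacers}
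\Big\|E(f'\circ T^{-H}\,|\,\xi)-\sum_{s\geq0}a_s\,f\circ T^s\Big\|_{L^1}\leq3\mu(R)+\|f-f'\|\to0.
\end{equation}

Next we show that $\max_sa_s\to0$. We have $\mu(B\cap T^{H+s}B)\geq a_s\mu(B)$. Hence $\mu(C\cap T^{H+s}C)\geq a_s\mu(C)$ for every union of levels $C$. Any fixed set $C_0$ of positive measure is approximated by such unions. By mixing, $\mu(C_0\cap T^{H+s}C_0)\to\mu(C_0)^2$ uniformly in $s\geq0$. So $\limsup\max_sa_s\leq\mu(C_0)$, and $\mu(C_0)$ can be arbitrarily small.

Finally, for every integer $J\geq0$,
$$\Big\|\sum_{s\geq0}a_s\,f\circ T^s\Big\|^2\leq(2J+1)\max_sa_s+\sup_{|j|>J}|\langle f\circ T^j,f\rangle|.$$
By mixing, the left hand side tends to zero. Together with \eqref{eq:spacers} this proves \eqref{eq:past}.
\end{proof}

\subsection{Other classes}
\begin{lem}\label{other-classes}
All $K$-systems, ergodic Gaussian systems and ergodic Poisson suspensions are forgetful.
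\end{lem}
\begin{proof}
In each case we take $G_k=X$ and a decreasing sequence $\gc_k$ with trivial intersection. Then \eqref{eq:forget} follows from the reverse martingale theorem.

A $K$-system has a $\sigma$-field $\ac$ such that $T^n\ac$ increases to the full $\sigma$-field and $T^{-n}\ac$ decreases to the trivial one. Put $\gc_k=T^{-k}\ac$ and $h_k=k$. For $n\geq2k$,
$$\|f\circ T^n-E_k(f\circ T^n)\|\leq\|f-E(f\,|\,T^k\ac)\|,$$
which gives \eqref{eq:remember}.

In the other two cases the intersection will be trivial by Kolmogorov's zero-one law. We will check that for fixed $k$, and for $f$ in a set with dense linear span,
\begin{equation}\label{eq:cesaro}
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\|f\circ T^n-E_k(f\circ T^n)\|^2=0.
\end{equation}
Then \eqref{eq:cesaro} holds for all $f$, and a diagonal choice of $h_k$ gives \eqref{eq:remember}.

An ergodic Gaussian system is generated by an invariant Gaussian space $\hc$ on which $T$ has continuous spectrum. Let $(e_i)_{i\geq1}$ be an orthonormal basis of $\hc$, and let $\gc_k$ be generated by the $e_i$ with $i>k$. For $\zeta\in\hc$, the sequence $\sum_{i\leq k}\langle\zeta\circ T^n,e_i\rangle^2$ tends to zero in the Ces\`aro sense, by Wiener's lemma. This gives \eqref{eq:cesaro} for the functions $\cos\zeta$ and $\sin\zeta$, whose linear span is dense.

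The base $(\Omega,m,R)$ of an ergodic Poisson suspension has no invariant set of finite positive measure. Let $\Omega_k$ be sets of finite measure increasing to $\Omega$, and let $\gc_k$ be generated by the points outside $\Omega_k$. Take a bounded function $f$ depending only on the points in some $\Omega_j$. Deleting the points in $\Omega_k$ changes $f\circ T^n$ with probability at most $m(R^{-n}\Omega_j\cap\Omega_k)$. By the mean ergodic theorem in $L^2(m)$, these numbers tend to zero in the Ces\`aro sense. This gives \eqref{eq:cesaro}.
\end{proof}

\begin{lem}\label{generic}
The forgetful automorphisms form a dense $G_\delta$ subset of $\Aut$.
\end{lem}
\begin{proof}
Let $(f_i)$ be dense in $L^2$. Let $O_m$ be the set of automorphisms for which there are a $\sigma$-field $\gc$, a set $G\in\gc$ of measure at least $1/3$ and an integer $h\geq m$, such that the expressions in \eqref{eq:forget} and \eqref{eq:remember} are smaller than $1/m$ for $f_1,\dots,f_m$. For fixed $\gc$, $G$ and $h$ these expressions are continuous in $T$. So $O_m$ is open, and $\bigcap_mO_m$ is the set of forgetful automorphisms. This set is invariant under conjugation and contains a Bernoulli automorphism. By Halmos' conjugacy lemma, the conjugates of an aperiodic automorphism are dense.
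\end{proof}

Corollary \ref{forgetful-constants} and Lemmas \ref{rank-one}, \ref{other-classes} and \ref{generic} give the first part of Theorem \ref{only-constants}. The second part follows from Theorem \ref{joining-criterion}, since $\Phi_\lambda$ vanishes on all functions of mean zero exactly when $\lambda=\mu\otimes\nu$.

Mixing rank-one systems exist by Ornstein \cite{Or72}, and they have minimal self-joinings by King \cite{Ki88}. This gives the following corollary.

\begin{cor}
There is a mixing zero-entropy system with minimal self-joinings which is not self-weakly disjoint.
\end{cor}

Finally, we show that Corollary \ref{ergodic-tests} needs its ergodicity assumption.

\begin{cor}
There is a non-ergodic system which is weakly disjoint from every ergodic system but is not universal.
\end{cor}
\begin{proof}
The disjoint pairs form a dense $G_\delta$ subset of $\Aut\times\Aut$, see \cite{dJ81,GW24}. By Lemma \ref{generic} and Mycielski's theorem \cite[Theorem 19.1]{Ke95}, there is a Cantor set $\Theta\subseteq\Aut$ of pairwise disjoint forgetful automorphisms. We equip $\Theta$ with a non-atomic probability measure and consider the system
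$$T(\theta,x)=(\theta,\theta x)$$
on $\Theta\times[0,1]$ with the product measure. Its ergodic components are the automorphisms $\theta$. A system in which two independently chosen ergodic components are almost surely disjoint is disjoint from every ergodic system \cite{GLR24,GW24}. Hence $T$ is weakly disjoint from every ergodic system.

Let $f(\theta,x)=f_0(x)$, where $f_0\in L^2[0,1]$ is not constant. Suppose that $A_N(f,f)$ converges on $A\times A$ for a set $A$ of full measure. For almost every $\theta$ the section of $A$ over $\theta$ has full measure, so $f_0\in U(\theta)$. This contradicts Corollary \ref{forgetful-constants}.
\end{proof}

\section*{Appendix. Approximation of couplings}
\begin{proof}[Proof of Lemma \ref{couplings}]
Let $\pi\in\cc$ and let $(P_i)$ be a finite Borel partition of $X$, from which we discard the null sets. The numbers
$$\rho_{ij}=\frac{\pi(P_i\times P_j)}{\mu(P_i)\mu(P_j)}$$
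define a step coupling which gives each set $P_i\times P_j$ the same mass as $\pi$. These couplings tend to $\pi$ when the diameters of the sets $P_i$ tend to zero. This proves the first statement.

Now let $\pi$ have the density $\rho=\sum_{i,j}\rho_{ij}1_{P_i\times P_j}\leq K$, and put $\tau_k=\rho\,\pi_k$. For continuous functions $a$ and $b$, condition \eqref{eq:forget} gives
$$\int a\otimes b\,d\tau_k=\sum_{i,j}\rho_{ij}\big\langle E_k(a1_{P_i}),E_k(b1_{P_j})\big\rangle\to\int a\otimes b\,d\pi.$$
So $\tau_k\to\pi$ weakly. The marginals of $\tau_k$ have the densities
$$p_k=\sum_{i,j}\rho_{ij}1_{P_i}E_k1_{P_j},\qquad q_k=\sum_{i,j}\rho_{ij}1_{P_j}E_k1_{P_i}$$
with respect to $\mu$. Both tend to $1$ in $L^1(\mu)$, by \eqref{eq:forget} and because $\pi$ is a coupling. Define
$$d\sigma_k'(x,y)=\frac{d\tau_k(x,y)}{\max(1,p_k(x),q_k(y))}.$$
Then $\sigma_k'\leq\tau_k\leq K\pi_k$, and the marginals $\alpha_k$ and $\beta_k$ of $\sigma_k'$ are at most $\mu$. The mass removed from $\tau_k$ satisfies
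$$(\tau_k-\sigma_k')(X\times X)\leq\int(p_k-1)^+\,d\mu+\int(q_k-1)^+\,d\mu\to0.$$
Hence $\sigma_k'\to\pi$ and $\eta_k=1-\sigma_k'(X\times X)\to0$. Put
$$\sigma_k''=\frac1{\eta_k}(\mu-\alpha_k)\otimes(\mu-\beta_k),$$
or $\sigma_k''=0$ if $\eta_k=0$. This measure has mass $\eta_k$, and both marginals of $\sigma_k=\sigma_k'+\sigma_k''$ are equal to $\mu$.
\end{proof}

\end{document}
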